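# The log-periodogram estimator of long memory under finite variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the limit distribution of the original Geweke–Porter-Hudak estimator, with no tapering, pooling or trimming, for linear processes with memory parameter $d\in(-\frac12,1]$. The innovations are i.i.d. with finite variance and otherwise arbitrary; in particular they may be discrete. The limit is $N(0,\pi^2/24)$ for $d<\frac34$, normal plus a scaled $\chi_1^2$ at $d=\frac34$, a scaled $\chi^2_1$ for $\frac34<d<1$, and mixed normal at $d=1$.

## 1. Introduction

Let $\lambda_j=2\pi j/n$ and $\widehat X_j=n^{-1/2}\sum_{t=1}^nX_te^{it\lambda_j}$. The estimator of Geweke and Porter-Hudak [7] (GPH) with bandwidth $m$ is
$$
\hat d=-\frac{\sum_{j=1}^m\nu_j\log|\widehat X_j|^2}{2\sum_{j=1}^m\nu_j^2},\qquad 
\nu_j=\log\Big(2\sin\frac{\lambda_j}2\Big)-\frac1m\sum_{k=1}^m\log\Big(2\sin\frac{\lambda_k}2\Big).
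$$
It is routinely used with the approximation $\sqrt m(\hat d-d)\approx N(0,\pi^2/24)$. For non-Gaussian long-memory linear processes, asymptotic normality has, to my knowledge, been proved only after modifying the estimator and restricting the law of the innovations. This paper proves it for the estimator itself.

### 1.1 Previous results

*Gaussian data.* Robinson [14] proved asymptotic normality for $|d|<\frac12$ with the lowest frequencies trimmed. Hurvich, Deo and Brodsky [8] removed the trimming. Velasco [17] extended normality to $d<\frac34$ and consistency to $d<1$.

*Non-Gaussian linear processes.* Velasco [18] proved consistency for a pooled periodogram, and asymptotic normality for a tapered one. Hurvich, Moulines and Soulier [9] treated a tapered and pooled broadband estimator. Faÿ and Soulier [6] and Faÿ, Moulines and Soulier [5] proved central limit theorems for nonlinear functionals of the periodogram of i.i.d. and short-memory series. Faÿ [3] obtained the optimal mean squared error rate for a tapered GPH estimator under five moments. These works rest on Edgeworth expansions. For the logarithm they need higher moments and a smoothness condition that excludes lattice laws.

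*Nonstationary data.* Kim and Phillips [10] showed that $\hat d$ is consistent for $\frac12<d\le1$ and tends to $1$ for $1<d<2$. Phillips [12] obtained a mixed normal limit at $d=1$ by strong approximation, which needs more than two moments and restricts the bandwidth. The survey [4] records that the limit is non-normal on $[\frac34,1]$. I know of no derivation of the rate or the law on $[\frac34,1)$, even for Gaussian data. For the local Whittle estimator these were found by Phillips and Shimotsu [13].

### 1.2 The theorem

Let $(\varepsilon_t)_{t\in\mathbb Z}$ be real i.i.d. variables with mean $0$ and variance $1$. Suppose that
$$X_t-X_{t-1}=\sum_{k\in\mathbb Z}\psi_k\varepsilon_{t-k},\qquad \psi_k\in\mathbb R,\quad\sum\psi_k^2<\infty .$$
Put $B(\lambda)=\sum\psi_ke^{ik\lambda}$ and $A(\lambda)=B(\lambda)/(1-e^{i\lambda})$. Every stationary linear process, with any mean, has this form, and $A$ is then its transfer function.

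**Assumption A.** For some $d\in(-\frac12,1]$ and $A_0>0$, the function $A$ is differentiable on an interval $(0,\lambda_*]$, and as $\lambda\downarrow0$,
$$|A(\lambda)|\sim A_0\lambda^{-d},\qquad A'(\lambda)=O(\lambda^{-d-1}).$$
The bandwidth satisfies $m\to\infty$ and $m=O(n^{1-\kappa})$ for some $\kappa>0$.

The condition on $A$ is the usual local one, as in [15]. It covers ARFIMA models. Define the short-memory factor and the deterministic bias by
$$f^*(\lambda)=\frac{|1-e^{i\lambda}|^{2d}|A(\lambda)|^2}{A_0^2},\qquad \mathfrak b_n=-\frac{\sum\nu_j\log f^*(\lambda_j)}{2\sum\nu_j^2}.$$

At $d=1$ only, we add conditions like those in [13].

**Assumption U.** For some $\beta\in(0,2]$, we have $f^*(\lambda)=1+O(\lambda^\beta)$, the function $B$ is Hölder of order $\min(\beta,1)$ in a neighbourhood of $0$, and $m^{1+2\beta}=o(n^{2\beta})$.

Let $N_1,N_2$ be independent standard normal variables. Let $G$ be a circular complex normal variable with $E|G|^2=1$. Put
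$$v(w)=\operatorname{Var}\log|G+w|^2,\qquad K_d=\frac{(2\pi)^{2d-2}(1-d)}{(2d-1)^2\,\Gamma(2d)\,|\cos\pi d|}.$$
Since $|G|^2$ is exponential, $v(0)=\pi^2/6$.

**Theorem.** *Under Assumption A, $\hat d$ is well defined with probability tending to one, and:*

1. *If $-\frac12<d<\frac34$, then $\sqrt m(\hat d-d-\mathfrak b_n)\Rightarrow\frac{\pi}{\sqrt{24}}N_1$.*
2. *If $d=\frac34$, then $\sqrt m(\hat d-d-\mathfrak b_n)\Rightarrow\frac{\pi}{\sqrt{24}}N_1+K_dN_2^2$.*
3. *If $\frac34<d<1$, then $m^{2-2d}(\hat d-d-\mathfrak b_n)\Rightarrow K_dN_2^2$.*
4. *If $d=1$ and Assumption U holds, then $\sqrt m(\hat d-1)\Rightarrow\frac12v(N_2)^{1/2}N_1$.*

If $f^*=1+O(\lambda^\beta)$, then $\mathfrak b_n=O((m/n)^\beta)$. For ARFIMA models the bias can therefore be dropped whenever $m=o(n^{4/5})$. Parts 1–3 also cover the bandwidth $m\asymp n^{4/5}$.

**What is new.** Part 1 removes tapering, pooling, trimming, all moments above the second and all smoothness conditions on the innovation law. Parts 2 and 3 appear to be new even for Gaussian data. Part 4 extends Phillips's limit to finite variance and to the bandwidths $m=o(n^{2\beta/(1+2\beta)})$.

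### 1.3 Method

We start from the idea of Phillips [11] and Phillips and Shimotsu [13]. The Fourier transform of a fractional process is exactly a multiple of the transform of the innovations plus terms from the ends of the sample, and the leading end term is the same random variable at every frequency.

Bounding end terms one frequency at a time costs about $\sum_{j\le m}j^{-1/2}\asymp\sqrt m$ even for stationary data, which is the size of the statistic. A taper avoids this cost by shrinking them. We show instead that all end terms are nearly shared across long blocks of frequencies, so that they can be treated as deterministic shifts (§2, §6).

The second ingredient replaces Edgeworth expansions (§4). Apart from sparse arithmetic resonances, the joint characteristic function of two Fourier ordinates does not depend on which two are chosen. The common part then cancels because $\sum\nu_j=0$.

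**Conventions.** Throughout, $n$ is large, sums over $j$ run from $1$ to $m$, and $\|\cdot\|$ is the $L^2(P)$ norm. Constants in $\lesssim$ do not depend on $n$ or on the frequencies. On $\mathbb C=\mathbb R^2$ we write $\langle u,z\rangle=\operatorname{Re}(\bar uz)$. We shrink $\lambda_*$ so that $|A(\lambda)|\asymp\lambda^{-d}$ and $|A'(\lambda)|\lesssim\lambda^{-d-1}$ on $(0,\lambda_*]$.

Uniformly in $j$ we have $\nu_j=1+\log(j/m)+o(1)$. Thus
$$\sum\nu_j=0,\qquad|\nu_j|\lesssim1+\log(m/j),\qquad\sum\nu_j^2\sim m. \tag{1}$$
In particular $\sum|\nu_j|j^a\lesssim m^{a+1}$ for $a>-1$. Put
$$\ell(z)=\log|z|^2,\qquad Z_j=\frac{\widehat X_j}{A(\lambda_j)},\qquad \xi_j=n^{-1/2}\sum_{t=1}^n\varepsilon_te^{it\lambda_j},\qquad S=\sum\nu_j\ell(Z_j),$$
where $\xi_j$ is also defined for $j=0$. Then
$$\hat d-d-\mathfrak b_n=-\frac{S}{2\sum\nu_j^2}. \tag{2}$$

## 2. The end terms

**Lemma 1.** *For $1\le j\le m$,*
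$$Z_j=\xi_j+c_jW+R_j .$$
*Here the $c_j$ are deterministic, and $W=\sum_tq_t\varepsilon_t$ has real coefficients with $\sum q_t^2=1$ and $\sup|q_t|\to0$. Moreover:*

*(a) If $d<1$, then for $j\le k\le\min(2j,m)$,*
$$\|R_j\|^2\lesssim\frac{\log 2j}{j},\qquad\|R_k-R_j\|^2\lesssim\frac{(k-j)\log 2j}{j^2}. \tag{3}$$
*If $d\le\frac12$, then $c_j=0$. If $\frac12<d<1$, then $|c_j|^2=(1+o(1))\gamma_d(2\pi j)^{2d-2}$ uniformly in $j$, where $\gamma_d=1/(\Gamma(2d)|\cos\pi d|)$.*

*(b) If $d=1$, then $\max_j\|Z_j-\xi_j-c_jW\|\lesssim1$ and $|c_j|\lesssim1$. Under Assumption U one may take $W=\xi_0$, and then for some $\eta>0$, uniformly in $j$,*
$$c_j\to-1,\qquad|c_j|^2=1+o(m^{-1/2}),\qquad\|R_j\|\lesssim m^{-1/2-\eta}.$$

*Proof.* For $h(\lambda)=\sum h_te^{-it\lambda}\in L^2(-\pi,\pi)$ put $\mathcal I(h)=\sum h_t\varepsilon_t$. Then $\|\mathcal I(h)\|^2=\frac1{2\pi}\int|h|^2$. Let
$$D_j(\lambda)=n^{-1/2}\sum_{t=1}^ne^{it(\lambda_j-\lambda)}=\frac{1-e^{-in\lambda}}{\sqrt n\,(e^{i(\lambda-\lambda_j)}-1)} .$$
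We have $X_t-X_0=\mathcal I(A(\lambda)(e^{-it\lambda}-1))$. Hence $\widehat X_j=\mathcal I(AD_j)$, while $\xi_j=\mathcal I(D_j)$. For $T=A$ or $T=B$ define
$$R_j^T=\mathcal I\big((T/T(\lambda_j)-1)D_j\big).$$

For $d\le\frac12$ take $c_j=0$, $W=\xi_0$ and $R_j=R_j^A$.

For $d>\frac12$ use the summation-by-parts identity [13, Lemma A.1(b)]
$$(1-e^{i\lambda_j})\widehat X_j=n^{-1/2}\sum_{t=1}^n(X_t-X_{t-1})e^{it\lambda_j}-e^{i\lambda_j}\frac{X_n-X_0}{\sqrt n}.$$
It gives
$$Z_j=\xi_j+R_j^B-\frac{e^{i\lambda_j}(X_n-X_0)}{\sqrt n\,B(\lambda_j)}. \tag{4}$$
Take $R_j=R^B_j$ and $W=(X_n-X_0)/\sigma_n$, where $\sigma_n=\|X_n-X_0\|$. By dominated convergence,
$$\sigma_n^2=\frac2\pi\int_0^\pi|A|^2(1-\cos n\lambda)\,d\lambda\sim A_0^2n^{2d-1}\frac2\pi\int_0^\infty\frac{1-\cos x}{x^{2d}}\,dx=A_0^2\gamma_dn^{2d-1}.$$
This gives the formula for $|c_j|^2=\sigma_n^2/(n|B(\lambda_j)|^2)$, also at $d=1$.

The coefficients $y_t=\sum_{s=1}^n\psi_{s-t}$ of $X_n-X_0$ satisfy $y_t-y_{t-1}=\psi_{1-t}-\psi_{n+1-t}$. By Cauchy–Schwarz, $y_t^2\le\sum_s|y_s^2-y_{s-1}^2|\lesssim\sigma_n$. So $\sup q_t^2\lesssim1/\sigma_n\to0$.

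We now prove (3), for all $d\le1$. In each case $|T(\lambda)|\asymp\lambda^{-a}$ and $|T'(\lambda)|\lesssim\lambda^{-a-1}$ on $(0,\lambda_*]$, where $a\in(-\frac12,\frac12]$ equals $d$ or $d-1$. Also $|T|$ is even and square integrable away from $0$. Write
$$R_j=\mathcal I\big(n^{-1/2}(1-e^{-in\lambda})Q_{\lambda_j}(\lambda)\big),\qquad Q_x(\lambda)=\frac{T(\lambda)/T(x)-1}{e^{i(\lambda-x)}-1}.$$
The factor $1-e^{-in\lambda}$ represents the two ends of the sample and does not depend on $j$. Put $\omega=\lambda_j$, $\omega'=\lambda_k$ and $h=(k-j)/j\le1$.

*The region $\lambda\notin[\omega/2,4\omega]$.* For $x\in[\omega,2\omega]$,
$$|Q_x(\lambda)|+\omega|\partial_xQ_x(\lambda)|\lesssim\frac{1+\omega^a|T(\lambda)|}{|\lambda|+\omega}.$$
Splitting the integral at $|\lambda|=\omega$ and $|\lambda|=\lambda_*$, we get
$$\int_{-\pi}^\pi\min(1,n^2\lambda^2)\frac{1+\omega^{2a}|T|^2}{(|\lambda|+\omega)^2}d\lambda\lesssim\frac1\omega+\omega^{2a-2}\!\int_0^\omega\frac{\min(1,n^2\lambda^2)}{\lambda^{2a}}d\lambda+\omega^{2a}\!\int_\omega^{\infty}\!\frac{d\lambda}{\lambda^{2a+2}}+\omega^{2a}\lesssim\frac{\log2j}\omega .$$
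So this region contributes $O(j^{-1}\log2j)$ to $\|R_j\|^2$ and $O(h^2j^{-1}\log 2j)$ to $\|R_k-R_j\|^2$.

*The region $\lambda\in[\omega/2,4\omega]$.* Here $Q_x(\lambda)=T[\lambda,x]\,\phi(\lambda-x)/T(x)$. The function $\phi(y)=y/(e^{iy}-1)$ is smooth near $0$, and the divided difference $T[\lambda,x]$ is $O(\omega^{-a-1})$. The identity
$$T[\lambda,\omega]-T[\lambda,\omega']=\frac{\omega-\omega'}{\lambda-\omega}\big(T[\lambda,\omega']-T[\omega,\omega']\big)$$
then yields
$$|Q_\omega|\lesssim\omega^{-1},\qquad|Q_\omega-Q_{\omega'}|\lesssim\omega^{-1}\Big(h+\min\Big(1,\frac{h\omega}{|\lambda-\omega|}\Big)\Big).$$
So this region contributes $O(1/j)$ and $O(h/j)$ respectively. This proves (3), and with it (a) and the first assertion of (b).

Finally let $d=1$ and let Assumption U hold. Choose $\beta'$ with $\beta/(1+2\beta)<\beta'<\min(\beta,\frac12)$. Since $|D_j|^2\lesssim\min(n,n^{-1}|\lambda-\lambda_j|^{-2})$, for $0\le j\le m$ we have
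$$\|\mathcal I((B-B(\lambda_j))D_j)\|\lesssim n^{-\beta'}\lesssim m^{-1/2-\eta}$$
for some $\eta>0$. This bounds $R_j^B$. The case $j=0$ bounds $n^{-1/2}(X_n-X_0)-B(0)\xi_0$. By (4) we may therefore take $W=\xi_0$ and $c_j=-e^{i\lambda_j}B(0)/B(\lambda_j)$. Then $|c_j|^2=1/f^*(\lambda_j)=1+O((m/n)^\beta)=1+o(m^{-1/2})$. ∎

## 3. Removing the singularity of the logarithm

Fix a radial Schwartz probability density $p$ on $\mathbb C$, with $p(0)>0$, whose characteristic function $\hat p$ vanishes for $|u|\ge1$. For example, normalise the square of the Fourier transform of a nonnegative radial bump function supported in $|u|\le\frac12$.

Call a complex random variable $Y$ *spread* if
$$P(|Y-z|\le r)\le C_0r^2\qquad\text{for all }z\in\mathbb C,\ r\ge n^{-1/2}.$$
Here $C_0\ge1$ is a sufficiently large constant depending on the model. Deterministic translates of spread variables are spread, and so is $G$.

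**Lemma 2.** *(a) All $\xi_j$, $1\le j\le m$, are spread. For some constant $j_0$, so are all $Z_j$ with $j_0\le j\le m$.*

*(b) For fixed $j$, $P(Z_j=0)\to0$ and $\ell(Z_j)=O_P(1)$.*

*Proof.* (a) Each variable in question has the form $Y=\sum z_t\varepsilon_t$, with
$$z_t=n^{-1/2}e^{it\lambda_j}+cq_t+r_t\quad(1\le t\le n).$$
Here $|c|\le C_1$ for a constant $C_1$. By (3), $\sum|r_t|^2$ is as small as we like if $j_0$ is large. (At $d=1$ we use the decomposition with $R_j=R_j^B$.)

We first check that $\sum_{t=1}^n\langle u,z_t\rangle^2\ge|u|^2/4$, and that this survives, up to a constant, the removal of large coefficients.

For $d<1$, and for $Y=\xi_j$, also $|c|$ is as small as we like. For $d=1$ we have $\sigma_n\asymp\sqrt n$ and $W=\mathcal I(\sqrt nBD_0)/\sigma_n$, with $B$ bounded near $0$. Hence the part of $W$ coming from frequencies $|\lambda|>J/n$ has squared norm $O(1/J)$. The remaining part has real coefficients $\tilde q_t$ with $|\tilde q_t|\le C_Jn^{-1/2}$ and $|\tilde q_t-\tilde q_{t-1}|\le C_Jn^{-3/2}$. Fix $J$ large. Summation by parts gives $|\sum_{t=1}^n\tilde q_te^{it\lambda_j}|\le C_J'\sqrt n/j$.

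So in all cases, for $j_0$ large, we can write $\sqrt n z_t=z_t^0+z_t^1$ on $[1,n]$ with
$$|z_t^0|\le C_2,\qquad \frac1n\sum\langle u,z^0_t\rangle^2\ge\frac{|u|^2}{3},\qquad\frac1n\sum|z_t^1|^2\le\frac1{256}.$$
Here $z_t^0=e^{it\lambda_j}$ in the first case and $z_t^0=e^{it\lambda_j}+c\sqrt n\tilde q_t$ in the second.

Let $\mathcal T=\{t\in[1,n]:|z^1_t|\le C_2\}$. It omits at most $n/(256C_2^2)$ indices. Therefore
$$\Big(\sum_{t\in\mathcal T}\langle u,z_t\rangle^2\Big)^{1/2}\ge\Big(\frac13-\frac1{256}\Big)^{1/2}|u|-\frac{|u|}{16}\ge\frac{|u|}2,$$
and $|z_t|\le2C_2/\sqrt n$ on $\mathcal T$.

For small $x$ we have $|Ee^{ix\varepsilon_0}|\le e^{-x^2/4}$. Thus $|Ee^{i\langle u,Y\rangle}|\le e^{-|u|^2/16}$ for $|u|\le c_1\sqrt n$, with $c_1>0$ a constant. Following Esseen [2], for $s\ge1/(c_1\sqrt n)$ Fourier inversion gives
$$E\,p\Big(\frac{Y-z}s\Big)\le s^2\int_{|u|\le1/s}|Ee^{i\langle u,Y\rangle}|\,du\lesssim s^2 .$$
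Since $p$ is bounded below near $0$, taking $s$ to be a large constant multiple of $r$ proves (a).

(b) We have $Z_j=\mathcal I(h)$ with $h=AD_j/A(\lambda_j)$. Lemma 1 gives $\|Z_j\|\lesssim1$. Integrating $|h|^2$ over $|\lambda-\lambda_j|\le\pi/n$ gives $\|Z_j\|\gtrsim1$.

For fixed $j$ we have $|D_j|\lesssim\sqrt n\min(n|\lambda|,1/(n|\lambda|))$. Hence
$$\sup_t|h_t|\le\int|h|\lesssim n^{-1/2}(\log n+n^{-d})\to0 .$$
By Lindeberg's theorem, every subsequence has a further subsequence along which $Z_j$ tends to a centred Gaussian vector that is not identically zero. Such a vector has no atom at $0$. ∎

By (a), $P(\min_{j_0\le j\le m}|Z_j|\le n^{-1/2})\lesssim m/n\to0$. Together with (b), this shows that $\hat d$ is well defined with probability tending to one. Scales below $n^{-1/2}$ never matter, which is why the innovations need no density.

Let $\Pi$ have density $p$, and put $\ell_s(z)=E\ell(z+s\Pi)$. Averaging the logarithm over circles gives $\ell_s(z)=E\log\max(|z|^2,s^2|\Pi|^2)$. Therefore
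$$0\le\partial_s\ell_s(z)=\frac2sP(s|\Pi|>|z|)\lesssim\frac1{s(1+|z|/s)^{3}},\qquad 0\le\frac{\partial\ell_s}{\partial|z|}=\frac2{|z|}P(s|\Pi|\le|z|)\lesssim\frac1{|z|+s}. \tag{5}$$
We also have the Fourier representations
$$\ell_s(z)-\ell_s(z')=-\frac1\pi\int\big(e^{i\langle u,z\rangle}-e^{i\langle u,z'\rangle}\big)\frac{\hat p(su)}{|u|^2}\,du, \tag{6}$$
$$\ell_\sigma(z)-\ell_s(z)=\frac1\pi\int e^{i\langle u,z\rangle}\frac{\hat p(su)-\hat p(\sigma u)}{|u|^2}\,du. \tag{7}$$
Indeed, both sides of (6) have Laplacian $4\pi s^{-2}p(z/s)$, have gradient vanishing at infinity, and vanish at $z=z'$. By (6) the two sides of (7) differ by a constant, and both vanish at infinity. Formula (6) also shows that, for fixed $s$, all derivatives of $\ell_s$ of positive order are bounded.

From now on $\delta=m^{-1/2}$.

**Lemma 3.** *Let $Y$ be spread.*

*(a) $E[(\ell_\delta-\ell)(Y);|Y|\ge n^{-1/2}]\lesssim\delta^2$, and $\|(\ell_\sigma-\ell_\delta)(Y)\|\lesssim\sigma$ for $\sigma\ge\delta$.*

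*(b) For deterministic $h$, $\|\ell_\delta(Y+h)-\ell_\delta(Y)\|^2\lesssim|h|^{3/2}$.*

*(c) For random $h$, with any dependence on $Y$, $E|\ell_\delta(Y+h)-\ell_\delta(Y)|\lesssim(\log m)^{3/2}\|h\|$.*

*Proof.* (a) For every $r>0$ we have $P(n^{-1/2}\le|Y|\le r)\lesssim r^2$. Summing over dyadic shells gives
$$E[(1+|Y|/s)^{-3};|Y|\ge n^{-1/2}]\lesssim s^2\qquad(s>0).$$
The restriction on $|Y|$ can be dropped when $s\ge\delta$. For the first claim, integrate the first bound in (5) over $(0,\delta)$. For the second, integrate it over $(\delta,\sigma)$ and use Minkowski's inequality.

(b) Put $a=|Y|+\delta$ and $a'=|Y+h|+\delta$. By (5), the difference is $O(|\log(a'/a)|)$. Now $|\log(a'/a)|\lesssim(|h|/\min(a,a'))^{3/4}$, and spreadness gives $Ea^{-3/2}+Ea'^{-3/2}\lesssim1$.

(c) If $a'\ge a/2$, then $|\log(a'/a)|\le2|h|/a$. Otherwise $|h|\ge a/2$ and $|\log(a'/a)|\le\log(a/\delta)$. In both cases
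$$|\log(a'/a)|\le2|h|\,\frac{1+\log(a/\delta)}a .$$
By dyadic shells, the last fraction has second moment $O(\log^3m)$. Apply Cauchy–Schwarz. ∎

Put $M(x)=E\log\max(|G|^2,x)$, so that $E\ell(G+z)=M(|z|^2)$. Since $M'(x)=(1-e^{-x})/x$,
$$0\le M'\le1,\qquad M(x)=M(0)+x+O(x^2). \tag{8}$$
As $G$ has a bounded density, the proof of Lemma 3(a) gives $E\ell_\delta(G+z)=M(|z|^2)+O(\delta^2)$ uniformly in $z$.

Define a random function of $s\in\mathbb C^m$ by
$$V(s)=\sum\nu_j\big[\ell_\delta(\xi_j+s_j)-E\ell_\delta(G+s_j)\big].$$

**Lemma 4.** *Suppose that a random vector $\hat s$ satisfies $\sum\|Z_j-\xi_j-\hat s_j\|\lesssim m^{1/2-\eta}$ for some $\eta>0$. Then*
$$S=V(\hat s)+\sum\nu_jM(|\hat s_j|^2)+o_P(\sqrt m).$$

*Proof.* The terms with $j<j_0$ contribute $O_P(\log^2m)$ both to $S$ and to $\sum\nu_j\ell_\delta(\xi_j+\hat s_j)$. This follows from Lemma 2(b) and the bound $|\ell_\delta(z)|\lesssim\log m+\log(1+|z|)$.

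With probability tending to one, all the other $|Z_j|$ exceed $n^{-1/2}$. By Lemma 3(a), replacing $\ell(Z_j)$ by $\ell_\delta(Z_j)$ then costs $O_P(m\delta^2)=O_P(1)$. By Lemma 3(c), replacing $Z_j$ by $\xi_j+\hat s_j$ costs $O_P(m^{1/2-\eta}\log^{5/2}m)$. Finally,
$$\sum\nu_j\ell_\delta(\xi_j+s_j)=V(s)+\sum\nu_jM(|s_j|^2)+O(1)$$
uniformly in $s$. ∎

## 4. Decorrelation under finite variance

For $b\in[0,\infty)^m$ put
$$\|b\|_*^2=\sum b_j^2+m^{1-\kappa/2}\max_j b_j^2 .$$
By (1), $\|(|\nu_j|)\|_*\lesssim\sqrt m$.

**Lemma 5.** *Let $(\varepsilon_t,\varepsilon'_t)$ be i.i.d. pairs whose coordinates have mean $0$ and variance $1$. Put $Y_j(u)=e^{i\langle u,\xi_j\rangle}-e^{-|u|^2/4}$, and define $\xi_j'$ and $Y'_j$ in the same way from $\varepsilon'$.*

*There are $c_0>0$, numbers $o_n\to0$, and functions $\Psi$ and $\tau_{jk}\ge0$ depending on $n$, with the following properties. For $x=|u|\le c_0\sqrt n$, $y=|v|\le c_0\sqrt n$ and distinct $j,k\in[1,m]$,*
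$$|EY_j(u)Y'_k(v)-\Psi(x,y)|\le\tau_{jk}(x,y).$$
*With $\Lambda=o_n(x^2+y^2)e^{-(x^2+y^2)/16}$,*
$$|\Psi(x,y)|\le\Lambda,\qquad\sum_{j\ne k}b_jb_k\tau_{jk}(x,y)\le\Lambda\|b\|_*^2\quad\text{for all }b.$$

*Proof.* Near $0\in\mathbb R^2$, the logarithm of the characteristic function of $(\varepsilon_0,\varepsilon_0')$ is
$$-\tfrac12E(z_1\varepsilon_0+z_2\varepsilon_0')^2+r(z).$$
Here $r$ is $C^2$ and vanishes at $0$ together with its first and second derivatives.

Put $\rho^2=x^2+y^2$. Let $\omega$ be the supremum of the norm of the Hessian of $r$ on $|z|\le\rho/\sqrt n$. Choose $c_0$ so small that always $\omega\le\frac14$. On the two-dimensional torus define
$$F(\theta_1,\theta_2)=n\,r\big(x\cos\theta_1/\sqrt n,\ y\cos\theta_2/\sqrt n\big).$$
Then $|F|\le\omega\rho^2/2\le\rho^2/8$, and the second derivatives of $F$ are $O(\omega\rho^2)$. By Parseval,
$$\sum_{a\in\mathbb Z^2}|a|^4|\hat F(a)|^2\lesssim\omega^2\rho^4. \tag{9}$$
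In particular the Fourier series of $F$ converges absolutely.

Let $\varphi_{jk}(u,v)=Ee^{i\langle u,\xi_j\rangle+i\langle v,\xi'_k\rangle}$. Orthogonality of sinusoids at distinct Fourier frequencies gives
$$\varphi_{jk}(u,v)=\exp\Big(-\frac{\rho^2}4+\frac1n\sum_{t=1}^nF(t\lambda_j-\arg u,\ t\lambda_k-\arg v)\Big).$$
The average over $t$ removes every Fourier mode except those with $a_1j+a_2k\equiv0\pmod n$. Put $\Phi(x,y)=\exp(-\rho^2/4+\hat F(0))$, which does not depend on $j,k$. Then
$$|\varphi_{jk}-\Phi|\le e^{-\rho^2/8}\!\!\sum_{\substack{a\ne0\\ n\,\mid\,a_1j+a_2k}}\!\!|\hat F(a)|=:\tau^0_{jk}(x,y),\qquad|\Phi-e^{-\rho^2/4}|\le\omega\rho^2e^{-\rho^2/8}.$$

Fix $a\ne0$. We count the pairs $(j,k)\in[1,m]^2$ with $a_1j+a_2k=hn$ for an integer $h$.

- If $h=0$, then $a_1a_2\neq0$ and each of $j,k$ determines the other. These pairs contribute at most $\sum b_j^2$ to $\sum b_jb_k$.
- There are at most $4|a|m/n$ possible values $h\ne0$, and each allows at most $m$ pairs. So there are at most $m^2\min(1,4|a|/n)$ such pairs.

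By (9) and Cauchy–Schwarz,
$$\sum_{a\ne0}|\hat F(a)|\lesssim\omega\rho^2,\qquad\sum_{a\neq0}|\hat F(a)|\min(1,|a|/n)\lesssim\omega\rho^2\frac{\sqrt{\log n}}n .$$
Since $m^2\sqrt{\log n}/n\lesssim m^{1-\kappa/2}$, we obtain
$$\sum_{j\ne k}b_jb_k\tau_{jk}^0\lesssim\omega\rho^2e^{-\rho^2/8}\|b\|_*^2 .$$
Moreover $\sup_\rho\omega e^{-\rho^2/16}\to0$, because $\omega\le\frac14$ and $\omega\to0$ uniformly for bounded $\rho$.

Finally, put $\Delta_{jk}(u,v)=\varphi_{jk}(u,v)-e^{-(|u|^2+|v|^2)/4}$. Then
$$EY_j(u)Y_k'(v)=\Delta_{jk}(u,v)-e^{-y^2/4}\Delta_{jk}(u,0)-e^{-x^2/4}\Delta_{jk}(0,v).$$
Apply the bounds above to each of the three terms. ∎

**Lemma 6.** *Let $g_j(z)=\int a_j(u)e^{i\langle u,z\rangle}du$ be real-valued, where $a_j$ is supported in $|u|\le1/\delta$ and $|a_j(u)|\le b_j/|u|$. Let $a^\circ(u)$ be the average of $\sum a_j$ over the circle of radius $|u|$. Then*
$$\Big\|\sum\big(g_j(\xi_j)-Eg_j(G)\big)\Big\|\lesssim\Big(\sum\|g_j(\xi_j)\|^2+\sum\|g_j(G)\|^2\Big)^{1/2}+o(1)\Big(\|b\|_*+\int|a^\circ(u)|e^{-|u|^2/32}du\Big).$$
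*The $o(1)$ does not depend on the $g_j$.*

*Proof.* We have $g_j(\xi_j)-Eg_j(G)=\int a_jY_j\,du$, and $1/\delta\le c_0\sqrt n$. Expand the square. The diagonal terms give the first term of the bound.

Apply Lemma 5 with $\varepsilon'=\varepsilon$, and note that $\Lambda\lesssim o_ne^{-(x^2+y^2)/32}$. The off-diagonal terms sum to
$$\iint a^\circ(u)a^\circ(v)\Psi(|u|,|v|)\,du\,dv-\sum_j\iint a_j(u)a_j(v)\Psi(|u|,|v|)\,du\,dv$$
plus an error of modulus at most $\|b\|_*^2\iint\Lambda|u|^{-1}|v|^{-1}du\,dv\lesssim o_n\|b\|_*^2$. The second displayed term obeys the same bound. The first is $O\big(o_n(\int|a^\circ|e^{-|u|^2/32}du)^2\big)$. ∎

Let $\mathcal J(x)=J_0(\sqrt x)$, where $J_0$ is the Bessel function. The average of $e^{i\langle u,z\rangle}$ over rotations of $u$ is $\mathcal J(|u|^2|z|^2)$. Both $\mathcal J'$ and $\mathcal J''$ are bounded on $[0,\infty)$.

For deterministic $s,s'\in\mathbb C^m$, apply Lemma 6 to $g_j(z)=\nu_j[\ell_\delta(z+s_j)-\ell_\delta(z+s'_j)]$. By (6) and Lemma 3(b),
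$$\|V(s)-V(s')\|\lesssim\Big(\sum\nu_j^2|s_j-s_j'|^{3/2}\Big)^{1/2}+o(1)\Big(\sqrt m\max_j|s_j-s'_j|+H(s,s')\Big), \tag{10}$$
where
$$H(s,s')=\int\Big|\sum\nu_j\big[\mathcal J(|u|^2|s_j|^2)-\mathcal J(|u|^2|s'_j|^2)\big]\Big|\frac{e^{-|u|^2/32}}{|u|^2}\,du\lesssim\sum|\nu_j|\,\big||s_j|^2-|s'_j|^2\big|. \tag{11}$$

## 5. A central limit theorem for deterministic shifts

**Proposition 7.** *Fix $w\in\mathbb R$. Let $s_j=we^{i\theta_j}$, with deterministic phases that may depend on $n$. Let $W$ be as in Lemma 1, and suppose that $w=0$ or $W=\xi_0$. Then*
$$\big(m^{-1/2}V(s),\,W\big)\Rightarrow\big(v(w)^{1/2}N_1,\,N_2\big).$$

*Proof.* Put $S_\sigma=m^{-1/2}\sum\nu_j\ell_\sigma(\xi_j+s_j)$. The centring in $V$ cancels because $|s_j|$ is constant and $\sum\nu_j=0$. So $m^{-1/2}V(s)=S_\delta$.

**Step 1: smoothing at a fixed scale.** Fix $\sigma>0$, and apply Lemma 6 to $g_j(z)=\nu_j(\ell_\sigma-\ell_\delta)(z+s_j)$. By (7) we may take $b_j=C\sigma|\nu_j|$. The function $a^\circ$ contains the factor $\mathcal J(|u|^2w^2)\sum\nu_j=0$. Lemma 3(a) therefore gives $\|S_\sigma-S_\delta\|\lesssim\sigma$.

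**Step 2: bounded innovations.** Fix $\zeta>0$. By truncating and standardising, choose i.i.d. bounded functions $\varepsilon'_t$ of $\varepsilon_t$ with mean $0$, variance $1$ and $\|\varepsilon_t-\varepsilon'_t\|\le\zeta$. Primes denote quantities built from $\varepsilon'$. Clearly $\|W-W'\|\le\zeta$.

We have $\ell_\sigma(\xi_j+s_j)=\ell_\sigma(e^{-i\theta_j}\xi_j+w)$. By (6) and $\sum\nu_j=0$,
$$S_\sigma=-\frac1\pi\int e^{i\langle u,w\rangle}\,T(u)\,\frac{\hat p(\sigma u)}{|u|^2}\,du,\qquad T(u)=m^{-1/2}\sum\nu_jY_j(e^{i\theta_j}u).$$
The diagonal terms of $E|T(u)-T'(u)|^2$ total $O(\zeta^2|u|^2)$.

For the off-diagonal terms, use $\overline{Y_k(u)}=Y_k(-u)$ and apply Lemma 5 to the four ordered pairs formed from $\varepsilon$ and $\varepsilon'$. Since $\sum_{j\ne k}\nu_j\nu_k=-\sum\nu_j^2$, these terms total $o(1)|u|^2$, uniformly for $|u|\le1/\sigma$. Minkowski's inequality gives
$$\limsup_n\|S_\sigma-S'_\sigma\|\lesssim\zeta/\sigma .$$

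**Step 3: Gaussian innovations.** We use the Slepian–Stein interpolation form of Lindeberg's method; see [16]. Constants here may depend on $\sigma$, on the law of $\varepsilon_0'$, and on two fixed reals $\alpha_1,\alpha_2$. After discarding a tail of $W$ with norm $o(1)$, only finitely many innovations are involved.

Let $F(x)$ be $\alpha_1S_\sigma+\alpha_2W$ as a function of the innovation vector $x$, and let $f=e^{iF}$. Put
$$\varpi=\sqrt{m/n}+\sup|q_t|\to0,\qquad e_t=n^{-1}1_{\{1\le t\le n\}}.$$
The derivatives of $\ell_\sigma$ are bounded, so at every $x$,
$$|\partial_tF|\lesssim\varpi,\qquad|\partial_t^2F|\lesssim\varpi\sqrt{e_t},\qquad|\partial^3_tF|\lesssim\varpi e_t,\qquad\sum_t(\partial_tF)^2\lesssim1 .$$
The last bound follows from Parseval's identity applied to
$$\partial_tS_\sigma=(mn)^{-1/2}\sum_j\nu_j\langle\nabla\ell_\sigma(\xi_j+s_j),e^{it\lambda_j}\rangle\qquad(1\le t\le n).$$
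Consequently $|\partial_t^3f|\lesssim\varpi(e_t+(\partial_tF)^2)$.

Let $g_t$ be i.i.d. $N(0,1)$, independent of $\varepsilon'$. Put $x=\sqrt\tau\,\varepsilon'+\sqrt{1-\tau}\,g$ and $\dot x=dx/d\tau$. Then
$$\frac d{d\tau}Ef(x)=\sum_tE[\dot x_t\,\partial_tf(x)].$$
Let $x^{(t)}$ be $x$ with coordinate $t$ set to $0$. It is independent of $(x_t,\dot x_t)$, and $E\dot x_t=E\dot x_tx_t=0$. So the first two terms in the Taylor expansion of $\partial_tf$ about $x^{(t)}$ contribute nothing.

Along the segment from $x^{(t)}$ to $x$, the function $\partial_tF$ varies by $O(|x_t|\sqrt{e_t})$. Therefore
$$
\begin{aligned}
|E\dot x_t\partial_tf(x)|&\lesssim\varpi E\Big[|\dot x_t|x_t^2\big(e_t(1+x_t^2)+(\partial_tF(x^{(t)}))^2\big)\Big]\\
&\lesssim\varpi\big(\tau^{-1/2}+(1-\tau)^{-1/2}\big)\big(e_t+E(\partial_tF(x))^2\big).
\end{aligned}
$$
Summing over $t$ and integrating over $\tau\in(0,1)$ gives $|Ef(\varepsilon')-Ef(g)|\lesssim\varpi\to0$.

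**Step 4: the Gaussian case.** Now $\xi_0,\dots,\xi_m$ are independent, and $\xi_1,\dots,\xi_m$ have the law of $G$. Write $S_\sigma=\sum U_j$, where
$$U_j=m^{-1/2}\nu_j[\ell_\sigma(\xi_j+s_j)-E\ell_\sigma(G+w)].$$
By (1) and Lindeberg's theorem, $S_\sigma\Rightarrow N(0,v_\sigma)$ with $v_\sigma=\operatorname{Var}\ell_\sigma(G+w)$. Also $W\sim N(0,1)$.

If $W=\xi_0$, then $W$ and $S_\sigma$ are independent.

If $w=0$, write $W=W^\perp+\sum\langle h_j,\xi_j\rangle$, where $W^\perp$ is independent of $\xi_1,\dots,\xi_m$ and $\sum|h_j|^2\le2$. Now $U_j$ is a function of $|\xi_j|$, and
$$E\big[e^{i\alpha_2\langle h_j,\xi_j\rangle}\,\big|\,|\xi_j|\big]=\mathcal J(\alpha_2^2|h_j|^2|\xi_j|^2)=1+O(|h_j|^2|\xi_j|^2).$$
So the joint characteristic function of $(U_j,\langle h_j,\xi_j\rangle)$ differs from the product of its marginals by $O(\|U_j\|\,|h_j|^2)$. These errors sum to $O(\max\|U_j\|)=o(1)$. Hence $S_\sigma$ and $W$ are asymptotically independent.

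To conclude, let $n\to\infty$, then $\zeta\to0$, then $\sigma\to0$. Since $\ell\le\ell_\sigma\le\ell_1$ for $\sigma\le1$, dominated convergence gives $v_\sigma\to v(w)$. ∎

## 6. Proof of the Theorem

We use Kolmogorov's chaining bound in the following form. If a continuous process $F$ on $[-K,K]$ satisfies $\|F(w)-F(w')\|\le\epsilon|w-w'|^{3/4}$, then
$$\Big\|\sup_{|w-w'|\le h}|F(w)-F(w')|\Big\|\le C_K\,\epsilon\,h^{1/4}. \tag{12}$$
Indeed, the largest of the $2^i$ increments at dyadic level $i$ has norm $O(\epsilon2^{i/2}2^{-3i/4})$, and one sums over the levels with mesh $O(h)$. Below, constants may depend on $K$.

### The case $d<1$

Put
$$\theta=\max(d-\tfrac12,0)<\tfrac12,\qquad\alpha=\max(\tfrac12,2\theta),\qquad\eta=\tfrac1{100}.$$
By Lemma 1 and (1),
$$\sum(1+|\nu_j|)|c_j|\lesssim m^{\theta+1/2},\qquad\sum|\nu_j||c_j|^2\lesssim m^{2\theta}. \tag{13}$$

**Step 1: discretising the end terms.** Let $L=\lceil m^{1-\eta}\rceil$. Divide $[1,m]$ into the $O(m^\eta)$ nonempty blocks $\mathcal B_i=(iL,(i+1)L]\cap[1,m]$, $i\ge0$.

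Put $r_0=0$. For $i\ge1$, let $r_i$ be a point of $m^{-1/2-\eta}\mathbb Z^2$ nearest to $R_{iL}$. Let $\hat W$ be a point of $m^{-\theta-\eta}\mathbb Z$ nearest to $W$. Define
$$\hat s_j=c_j\hat W+r_i\qquad(j\in\mathcal B_i).$$
By (3),
$$\sum_{j\in\mathcal B_0}\|R_j\|\lesssim\sqrt{L\log m},\qquad\sum_{j\in\mathcal B_i}\|R_j-R_{iL}\|\lesssim\frac{\sqrt{L\log m}}i\quad(i\ge1).$$
By (13), the rounding errors total $O(m^{1/2-\eta})$. Hence $\sum\|Z_j-\xi_j-\hat s_j\|\lesssim m^{1/2-\eta/3}$, and Lemma 4 applies.

Also $\sum_{i\geq1}\|R_{iL}\|^2\lesssim L^{-1}\log^2m=o(m^{-1+2\eta})$. So the event
$$\Omega_K=\big\{|\hat W|\le K,\ \max_i|r_i|\le m^{-1/2+\eta}\big\}$$
satisfies $\lim_{K\to\infty}\liminf_nP(\Omega_K)=1$. It suffices to bound the remaining errors on $\Omega_K$ for fixed $K$.

**Step 2: removing the $r_i$.** Consider all deterministic triples $(i,r,w)$ in which $i$ indexes a block, $r$ and $w$ lie on the two grids above, $|r|\le m^{-1/2+\eta}$ and $|w|\le K$. There are $O(m^{\eta}\cdot m^{4\eta}\cdot m^{\theta+\eta})=O(m^{\theta+6\eta})$ of them. With $c=(c_j)$, put
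$$\Delta(i,r,w)=V(cw+r1_{\mathcal B_i})-V(cw).$$
By (13),
$$\sum|\nu_j|\big(|c_j|m^{-1/2+\eta}+m^{-1+2\eta}\big)\lesssim m^{\theta+2\eta}. \tag{14}$$
So (10) and (11) give $\|\Delta(i,r,w)\|\lesssim m^{1/8+\eta}+m^{\theta+2\eta}$. Bounding a maximum of squares by their sum,
$$\big\|\max|\Delta|\big\|\lesssim m^{\theta/2+3\eta}\big(m^{1/8+\eta}+m^{\theta+2\eta}\big).$$
Since $V$ is additive over coordinates, on $\Omega_K$ we have
$$V(\hat s)-V(c\hat W)=\sum_i\Delta(i,r_i,\hat W)=O_P\big(m^{3/8+5\eta}+m^{3\theta/2+6\eta}\big).$$
Both exponents are at most $\frac34\alpha+6\eta<\alpha$. So this difference is $o_P(m^\alpha)$.

**Step 3: removing $\hat W$ from $V$.** Since $|c_j|\lesssim j^{d-1}$, we have $\sum\nu_j^2|c_j|^{3/2}=o(m)$. By (10), (11) and (13), uniformly for $|w|,|w'|\le K$,
$$\|V(cw)-V(cw')\|\le o(m^\alpha)\,|w-w'|^{3/4}.$$
By (12), $V(c\hat W)=V(0)+o_P(m^\alpha)$.

**Step 4: the mean term.** On $\Omega_K$, (8), (14) and $\sum\nu_j=0$ give
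$$\sum\nu_jM(|\hat s_j|^2)=\hat W^2\sum\nu_j|c_j|^2+O\Big(\sum|\nu_j||c_j|^4\Big)+O(m^{\theta+2\eta}).$$
Both error terms are $o(m^\alpha)$, and $\hat W-W\to0$. Combining the four steps,
$$S=V(0)+W^2\sum\nu_j|c_j|^2+o_P(m^\alpha). \tag{15}$$

The sum in (15) is zero if $d\le\frac12$. For $\frac12<d<1$, Lemma 1 gives
$$m^{1-2d}\sum\nu_j|c_j|^2\to\gamma_d(2\pi)^{2d-2}\int_0^1(1+\log x)x^{2d-2}dx=\gamma_d(2\pi)^{2d-2}\frac{2d-2}{(2d-1)^2}=-2K_d .$$
By Proposition 7,
$$\big(m^{-1/2}V(0),W\big)\Rightarrow\big(\pi N_1/\sqrt6,\,N_2\big).$$
The first term of (15) dominates for $d<\frac34$, the second dominates for $d>\frac34$, and they have the same order at $d=\frac34$. Substituting in (2) proves parts 1–3.

### The case $d=1$

By Lemma 1(b), Lemma 4 applies with $\hat s=cW$ and $W=\xi_0$. Since $|c_j|^2=1+o(m^{-1/2})$, (8) gives
$$\sum\nu_jM(|c_j|^2W^2)=\sum\nu_j\big[M(|c_j|^2W^2)-M(W^2)\big]=o_P(\sqrt m).$$
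Thus $m^{-1/2}S=F(W)+o_P(1)$, where $F(w)=m^{-1/2}V(cw)$.

For fixed $w$, (10) and (11) show that replacing each $c_j$ by $c_j/|c_j|$ changes $F(w)$ by $o_P(1)$. Proposition 7 therefore gives
$$(F(w),W)\Rightarrow(v(w)^{1/2}N_1,N_2). \tag{16}$$

We next prove equicontinuity. Because $\sum\nu_j=0$, in the integral defining $H(cw,cw')$ we may subtract from each bracket its value at $|c_j|=1$. For $0\le y\le2$ and $|w|\le K$,
$$|\partial_y\partial_w\mathcal J(|u|^2yw^2)|\lesssim|u|^2(1+|u|^2).$$
Hence
$$H(cw,cw')\lesssim m\max_j\big||c_j|^2-1\big|\,|w-w'|\lesssim\sqrt m\,|w-w'|.$$
By (10), $\|F(w)-F(w')\|\lesssim|w-w'|^{3/4}$ on $[-K,K]$, so (12) applies.

Partition $[-K,K]$ into intervals $I_i$ of length at most $h$, and choose $w_i\in I_i$. For fixed real $a$, (12) gives
$$\Big|Ee^{iaF(W)}-\sum_iE\big[e^{iaF(w_i)};W\in I_i\big]\Big|\le C_K|a|h^{1/4}+K^{-2}.$$
By (16), the sum tends to $\sum_ie^{-a^2v(w_i)/2}P(N_2\in I_i)$. The function $v$ is continuous, so letting $h\to0$ and then $K\to\infty$ gives
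$$Ee^{iaF(W)}\to Ee^{-a^2v(N_2)/2}.$$
Thus $m^{-1/2}S\Rightarrow v(N_2)^{1/2}N_1$. Under Assumption U we have $\sqrt m\,\mathfrak b_n\to0$, so (2) proves part 4. ∎

**Remark.** For $d<\frac34$ the proof uses only the properties (1) of the weights. So $m^{-1/2}\sum\nu_j\log|Z_j|^2\Rightarrow N(0,\pi^2/6)$ for all weights satisfying (1). After rescaling, this covers the stochastic part of the regression on $\log\lambda_j$ in [14] and of the bias-reduced estimators of Andrews and Guggenberger [1].
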